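# Proof of a one-way correlation cascade in non-locally coupled oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a correlation cascade of the kind that Nakao, Mishiro and Yamada observed numerically in non-locally coupled complex Ginzburg-Landau oscillators. For the randomly forced equation, with its mean-field feedback kept, a power-law spectrum implies a cascade whenever single oscillators are entrained on average. At a lag proportional to the number of octaves, the wavelet correlation from a coarse scale to a fine one exceeds the reverse correlation by a factor exponential in that number. We verify both hypotheses for explicit perturbations, which can be arbitrarily rare at the original parameter values. If the spectrum obeys the Kuramoto-Nakao law, the delay per octave is $\ln 2/\Lambda'(\beta)$, where $\Lambda$ is a moment Lyapunov exponent and $\beta$ its positive zero. Without noise, we prove that fine scales have coarse precursors, and give solutions whose delay per octave is exactly $\ln 2/(1-K)$.

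## I. Introduction

Many systems with a large number of interacting modes have power-law spectra, and such a spectrum is commonly read as the trace of a cascade. Yet a spectrum describes single instants, and does not tell which scale was excited first.

In fluid turbulence, the conservation of energy supplies a flux whose sign gives the direction [Frisch, 1995]. For the fluctuating Navier-Stokes equation, a downscale flow of information has also been derived [Tanogami & Araki, 2022]. Where nothing is conserved, the direction is usually inferred from data. Lagged correlations between wavelet magnitudes have served this purpose for stock prices [Arnéodo *et al.*, 1998], and have been developed into general measures of time asymmetry [Morel *et al.*, 2022].

Non-locally coupled oscillators [Kuramoto, 1995] are a dissipative example. Their equal-time scaling was explained by a random multiplicative model [Kuramoto & Nakao, 1996, 1997]. Nakao, Mishiro & Yamada [2000] then introduced a lagged correlation matrix between wavelet scales. Their simulations showed a small antisymmetric part, pointing from coarse to fine scales. They expected a cascade to accompany the power law, and left its time scale as an open problem. We know of no derivation of this asymmetry from the equation.

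In this paper, we prove that entrainment and a power law together force the asymmetry, and that it becomes complete at small scales. We also determine its time scale under a scaling hypothesis. The main tool is the continuation of the pattern to complex positions, where the Schwarz lemma orders the scales in time.

## II. Coupled complex Ginzburg-Landau oscillators

On a ring of unit length we consider

$$\dot W=F_t(W)+\tilde K h+f(x,t),\qquad F_t(w)=(1-\tilde K-d(t))\,w-(1+ic_2)|w|^2w. \tag{1}$$

Here $\tilde K=K(1+ic_1)$ with $K>0$, and the mean field is $h=g*W$ with $g(x)=e^{-|x|/\gamma}/2\gamma$. For $d=f=0$ this is the NCGL equation of Nakao *et al.*, who took $c_1=-2$, $c_2=2$, $K=0.9$ and $\gamma=1/16$.

The damping $d\ge0$ is bounded. The force $f$ and the initial pattern are trigonometric polynomials in $x$ with bounded degree and coefficients. They may be random, and are adapted to a filtration $\mathcal F_t$. Except in Theorem 4, their joint law is invariant under spatial translations. The letters $C,c$ denote positive constants independent of the scale and of the time of observation.

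Choose $R>\sup|W(\cdot,0)|$ with $R^3>(1-K+|\tilde K|)R+\sup|f|$. Then $|W|<R$, $|h|\le R$ and $|h_x|\le R/\gamma$ at all times. With $\mathbb C$ regarded as $\mathbb R^2$, the symmetric part of the Jacobian $F_t'(w)$ has the eigenvalues

$$1-K-d-\Big(2\pm\sqrt{1+c_2^2}\Big)|w|^2. \tag{2}$$

For $|w|\le R$ they are at most

$$\lambda=1-K+\max\Big(0,\sqrt{1+c_2^2}-2\Big)R^2,$$

which we take to be positive.

Let $\Phi^x_{s,t}$ be the flow of a test oscillator driven by the actual field at $x$, namely $\dot w=F_t(w)+\tilde Kh(x,t)+f(x,t)$. It preserves the disc $|w|\le R$. Kuramoto and Nakao place the power laws in the regime where single oscillators are entrained by their field. We express entrainment as contraction on average [cf. Diaconis & Freedman, 1999].

**(S)** There are $p\in(0,1]$ and $\kappa>0$ such that, for all $x$, all $s\le t$ and all $\mathcal F_s$-measurable $w,w'$ in the disc,

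$$\mathbb E\big[\,|\Phi^x_{s,t}w-\Phi^x_{s,t}w'|^p\,\big|\,\mathcal F_s\big]\le Ce^{-\kappa(t-s)}|w-w'|^p .$$

This condition concerns a test oscillator. It places no restriction on the sensitivity of the collective motion.

Let $J(s,t)$ be the Jacobian of $\Phi^0_{s,t}$ at $W(0,s)$. We define the moment Lyapunov exponent [cf. Baxendale & Stroock, 1988] by

$$\Lambda(r)=\lim_{t\to\infty}\frac1t\ln\,\sup_s\operatorname*{ess\,sup}\mathbb E\big[\|J(s,s+t)\|^r\,\big|\,\mathcal F_s\big],\qquad r\ge0.$$

The limit exists by submultiplicativity, and $\Lambda$ is convex with $\Lambda(0)=0$. Letting $w'\to w$ in (S) gives $\Lambda(p)\le-\kappa$.

## III. Wavelet-based correlation analysis

Let $V$ be the amplitude $|W|$ or the intensity $|W|^2$, and let $\psi$ be Meyer's wavelet [Mallat, 1999]. It is a band-limited Schwartz function, all its moments vanish, and $\sum_{n\in\mathbb Z}|\hat\psi(2^n\omega)|^2=1$ for $\omega\neq0$. For $q\ge1$ put

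$$a_l(y,t)=2^l\int_{\mathbb R} V(x,t)\,\psi(2^l(x-y))\,dx,\qquad b_l(x,t)=\big|a_l(2^{-l}\lfloor2^lx\rfloor,t)\big|^q .$$

For $V=|W|$ and $q=2$, this is the coarse-grained field of Nakao *et al.* in its version without the logarithm, up to a factor that cancels below.

An overline denotes the average over space, randomness and time. Time averages are taken along one sequence of growing intervals. A diagonal argument makes them converge for all scales and lags, since the quantities are bounded and Lipschitz in the lag. The correlation matrix is

$$C_{j_1,j_2}(\tau)=\frac{\overline{b_{j_1}(x,t)\,b_{j_2}(x,t+\tau)}-\bar b_{j_1}\bar b_{j_2}}{\big[(\overline{b_{j_1}^2}-\bar b_{j_1}^2)(\overline{b_{j_2}^2}-\bar b_{j_2}^2)\big]^{1/2}} .$$

Its antisymmetric and symmetric parts are $E_{j_1,j_2}=C_{j_1,j_2}-C_{j_2,j_1}$ and $D_{j_1,j_2}=(C_{j_1,j_2}+C_{j_2,j_1})/2$.

From the spectrum we need only a lower bound at a single scale $j$:

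$$\bar b_j\ge2^{-\zeta j}. \tag{P}$$

Put $\alpha_*=1-\zeta/q$ for the amplitude and $\alpha_*=1$ for the intensity.

**Theorem 1 (direction).** *Assume (S), and fix $\zeta>0$, $\epsilon>0$ and $0<\alpha<\alpha'<\alpha_*$. For every sufficiently large $j$ satisfying (P), there are a scale $j_1\in[\alpha j,\alpha'j]$ and a lag $\tau>0$ with*

$$(\alpha_*j-j_1)\frac{\ln2}{\lambda}-\epsilon j\le\tau\le Cj$$

*such that*

$$C_{j_1,j}(\tau)\ge \frac{c}{j^{2}}\Big(\frac{\bar b_j}{\bar b_{j_1}}\Big)^{1/2},\qquad |C_{j,j_1}(\tau)|\le2^{-cj}\,C_{j_1,j}(\tau). \tag{3}$$

In particular $E_{j_1,j}(\tau)>0$ and $E_{j_1,j}/D_{j_1,j}=2+O(2^{-cj})$. The value $2$ corresponds to correlation in one direction only. The proof also shows that $C_{j_1,j}(\tau)$ is within a factor $O(j^2)$ of its maximum over all lags.

Next suppose that $\Lambda(\beta)=0$ for some $\beta\in(0,q)$. We shall see that $\bar b_j\le2^{-(\beta-o(1))j}$. The Kuramoto-Nakao law predicts that this exponent is attained.

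**Theorem 2 (time scale).** *Assume (S), let $\Lambda$ be differentiable at such a $\beta$, and put $v=\Lambda'(\beta)>0$. For any $\epsilon>0$ and $0<\alpha<\alpha'<1$ there is $\epsilon_0>0$ with the following property. If $j$ is large and $\bar b_j\ge2^{-(\beta+\epsilon_0)j}$, then (3) holds for some $j_1\in[\alpha j,\alpha'j]$ and some $\tau$ with*

$$|\tau-\tau_*|<\epsilon j,\qquad \tau_*=(j-j_1)\frac{\ln2}{v}.$$

*Moreover, $|C_{j_1,j}(\tau')|\le2^{-cj}C_{j_1,j}(\tau)$ for every $\tau'\ge\tau_*+\epsilon j$.*

The hypotheses of Theorem 1 hold for explicit forcings. Start from $W=0$ and cut time into independent unit slots of three kinds, with $\nu,\nu'\le1/4$ and $0\le\sigma\le1$.

- With probability $\nu$ the slot is a *burst*. Here $d=0$ and $f=f_0+f_1\cos2\pi x+f_2\sin2\pi x$. The vector $(f_0,f_1,f_2)$ is redrawn every $1/n_0$ time units, uniformly from the ball of radius $f_*$ in $\mathbb C^3$.
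- With probability $\nu'$ it is *damped*. Here $d=d_0$ and $f=0$.
- Otherwise it is *quiet*. Here $d=0$ and $f=\sigma e^{i\varphi}$, with $\varphi$ drawn uniformly.

**Theorem 3 (examples).** *Fix $c_1,c_2,\gamma$ and a sufficiently large $f_*$. Let $0<K<1$ and $\nu>0$, and let $n_0$ be sufficiently large. Suppose that either*

*(a) $\nu'd_0>\lambda$, or*

*(b) $\nu'=0$, $|c_2|<\sqrt3$, $\sigma>0$, and $1-K$ is below a positive threshold independent of $\nu$ and $n_0$.*

*Then (S) holds, and there is $\zeta$ such that (P) holds for infinitely many $j$. This is true for the intensity with any $q\ge1$, and for the amplitude with any $q>\zeta$.*

Case (a) includes the parameters of Nakao *et al.* With $\sigma=0$, their equation is unperturbed outside an arbitrarily small fraction of the time. In case (b) the noise is purely additive, with arbitrarily small mean square.

The ordering of the scales does not itself require noise.

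**Theorem 4 (noiseless equation).** *Let $d=f=0$, and fix the initial pattern.*

*(a) Fix $\epsilon,C_1>0$, $\lambda'>\lambda$ and $0<\alpha<\alpha'<1$. If $j$ is large and $|a_j(x,t)|\ge\epsilon$ at a time $t\le C_1j$, then $|a_{j_1}(y,t')|\ge c$ for some*

$$j_1\in[\alpha j,\alpha'j],\qquad |y-x|\le2^{-j_1},\qquad t'\le t-(j-j_1)\frac{\ln2}{\lambda'}+C.$$

*(b) Let $K<1$, and let the initial pattern be odd with $|W_x(0,0)|>|\tilde K|R/[\gamma(1-K)]$, for example $\sin2\pi kx$ with $k$ large. Then $|a_j(0,t)|\le C2^{-j}e^{(1-K)t}$ for all $j,t\ge0$. On the other hand, for every large $l$ we have $|a_{j_1}(y,t)|\ge c$ for some $j_1=l+O(1)$, $|y|\le2^{-j_1}$ and $t=l\ln2/(1-K)+O(1)$.*

For $|c_2|\le\sqrt3$ we have $\lambda=1-K$, so the solutions in (b) attain the speed limit in (a).

## IV. Sharpening of a single front

This section is deterministic. Put $u(t)=W(0,t)$ and $I_l=[-2^{-l},2^{-l}]$. Since $h-\gamma^2h_{xx}=W$, we have $h=\mathcal H_t[W]$, where

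$$\mathcal H_t[U](z)=h(0,t)\cosh\frac z\gamma+\gamma h_x(0,t)\sinh\frac z\gamma-\frac1\gamma\int_0^z\sinh\frac{z-y}{\gamma}\,U(y)\,dy .$$

We complexify $\mathbb R^2$ to $\mathbb C^2$, with its Hermitian norm. The polynomial map $F_t$, multiplication by $\tilde K$, and the force $f$ all extend holomorphically. Given a starting time $s$, let $U(z,t)$ solve

$$\dot U=F_t(U)+\tilde K\mathcal H_t[U]+f(z,t),\qquad U(z,s)=u(s). \tag{4}$$

For Theorem 4 we start instead from $U(z,0)=W(z,0)$. Then $U=W$ for real $z$, by uniqueness.

Equation (4) is an ordinary differential equation in the Banach space of functions holomorphic on $|z|<2^{-l}$ and continuous up to the boundary. Solutions on different discs agree, $U$ takes values in $\mathbb R^2$ for real $z$, and $U(0,t)=u(t)$. Fix a small $\delta\le1$ and set

$$N_l(t)=\max_{|z|\le2^{-l}}\|U(z,t)-u(t)\|,\qquad t_l=\inf\{t\ge s:N_l(t)=\delta\}.$$

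We consider only large $l$. The solution exists on the disc of level $l$ up to $t_l$, and the Schwarz lemma gives

$$N_{l'}(t)\le2^{l-l'}N_l(t)\qquad(l'\ge l,\ t\le t_l). \tag{5}$$

The driving terms vary by $O(2^{-l})$ across the disc. Hence, for $t\le t_l$,

$$\|\partial_t(U-u)-F_t'(u)(U-u)\|\le C_0N_l^2+C2^{-l}, \tag{6}$$

with $C_0$ independent of $\delta$. Put $\lambda'=\lambda+C_0\delta$. Gronwall's inequality and (5) yield

$$N_l(t)\le\big(N_l(t')+C2^{-l}\big)e^{\lambda'(t-t')}\quad(t'\le t\le t_l), \tag{7}$$

$$t_{l'}\ge t_l+(l'-l-1)\frac{\ln2}{\lambda'}\quad(l'>l). \tag{8}$$

By (5), the times $t_l$ also increase with $l$.

We now connect these times with the wavelet coefficients. Fix a target scale $j$ and a large constant $A$. For $l\le j$, we say that $U$ *tracks* $W$ on level $l$ at time $t$ if

$$t\le t_l\quad\text{and}\quad\int_{I_l}|W-U|\,dx\le2^{-Aj}.$$

**Lemma 1.** *Suppose that $U$ tracks $W$ on level $l$ at time $t$. If $l\le l'\le j$ and $|y|\le2^{-l'}$, then $|a_{l'}(y,t)|\le C2^{l-l'}$. For the intensity, we also have $|a_{l'}(y,t)|\le C_n2^{n(l-l')}+C2^{(1-A)j}$ for every $n$.*

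*Proof.* Replacing $W$ by $U$ on $I_l$ changes the coefficient by $O(2^{l'-Aj})$. The resulting pattern differs from $V(0,t)$ by $O(2^l|x|)$ on the whole line. Inside $I_l$ this is the Schwarz lemma, and outside it follows from boundedness. Since $\int\psi=0$, the first bound follows.

For the intensity, $U_1^2+U_2^2$ is bounded and holomorphic on the disc. Subtracting its Taylor polynomial of degree $n-1$ leaves $O((2^l|x|)^n)$ on the whole line. The moments of $\psi$ vanish, which gives the second bound. ∎

The converse is harder. The growth of $N_l$ might be confined to complex $z$, or to the phase of $W$, and so escape the wavelets. We exclude this on levels that are crossed at a steady pace. Given $\Theta$ and an integer $m$, call $l$ *regular* if

$$t_{l+1}-t_l\le\Theta,\qquad t_{l+m}-t_l\le m\Theta,\qquad t_{l+m+1}-t_{l+m}\le\Theta .$$

**Lemma 2.** *For every $\Theta$ there are $m$, $m_0$ and $c>0$ with the following property. Let $l$ be large and regular, and let $U$ track $W$ on level $l+m$ throughout $[t_l,t_{l+m}]$. Then for some $j_1$ with $|j_1-l|\le m_0$ and some $t\in[t_l,t_{l+m}]$,*

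$$2^{j_1}\int_{-2^{-j_1}}^0|a_{j_1}(y,t)|^q\,dy\ge c. \tag{9}$$

*Proof.* Put $\delta_1=\delta e^{-\lambda'\Theta}/2$. By (7), both $N_{l+1}(t_l)$ and $N_{l+m+1}(t_{l+m})$ are at least $\delta_1$.

Consider holomorphic maps on the unit disc that vanish at $0$, are bounded by $\delta$, and have maximum at least $\delta_1$ on $|\xi|\le1/2$. They form a compact family by Montel's theorem, and none vanishes identically on $[-1/2,1/2]$. Their maxima on that interval therefore have a common lower bound $\rho>0$. Choose $m$ with

$$2^{m+1}\delta_1/\delta>2R/\rho .$$

Suppose that no $m_0,c$ work. Take counterexamples with $l\to\infty$, $m_0\to\infty$ and $c\to0$. Rescale by $\xi=2^lz$ and measure time from $t_l$. The functions $U$ are bounded, holomorphic in $\xi$ and uniformly Lipschitz in $t$. Along a subsequence:

- the durations $t_{l+m}-t_l$ tend to some $t^*$;
- $U$ converges locally uniformly on $|\xi|<1$ at time $0$, and on $\{|\xi|<2^{-m}\}\times[0,t^*]$;
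- $d$ and $\tilde Kh(0,\cdot)+f(0,\cdot)$ converge weakly-\*.

The limit obeys $\dot U=F_t(U)+H(t)$, with $H$ independent of $\xi$.

We claim that $|U(\xi,t)|$ is non-constant on the real interval $|\xi|<2^{-m}$ at some time. Otherwise $|U|=|u|$ there at all times, so $F_t(U)-F_t(u)$ is a complex multiple of $U-u$, with a factor independent of $\xi$. Thus

$$U(\xi,t^*)-u(t^*)=\chi\,[U(\xi,0)-u(0)],$$

where $\chi$ is a rotation of $\mathbb R^2$ times a dilation $|\chi|$. The identity extends to complex $\xi$. On $|\xi|\le2^{-m-1}$, the maximum of $\|U-u\|$ grows from at most $2^{-m-1}\delta$ to at least $\delta_1$. Hence $|\chi|>2R/\rho$.

On the other hand, $|U(\xi,0)|^2$ is real-analytic, and so is constant on $(-1,1)$. This gives $|u(0)|\ge\rho/2$. On the small interval, $U(\cdot,0)$ traces a non-degenerate arc of the circle of radius $|u(0)|$. A similarity of ratio $|\chi|$ carries this arc into the circle of radius $|u(t^*)|\le R$. Hence $|\chi|\le2R/\rho$. This contradiction proves the claim.

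At times converging to the one just found, take a weak-\* limit $V_\infty\in L^\infty(\mathbb R)$ of the rescaled patterns $V$. By tracking, it equals $|U|$ or $|U|^2$ on the small interval, so it is not constant.

Since (9) fails along the sequence, the wavelet transform of $V_\infty$ at each dyadic scale vanishes on an interval. These transforms are entire functions, because $\psi$ is band-limited. They therefore vanish identically, and the Fourier transform of $V_\infty$ is supported at $0$. A bounded function with this property is constant, which is a contradiction. ∎

Regular levels are found by counting, in the spirit of the Pliss lemma of smooth ergodic theory. Suppose that $n+m+1$ consecutive times $t_l$ lie in an interval of length $n\Theta/4$. Summing the differences shows that each of the three conditions fails for at most $n/4$ of the first $n$ levels. So one of these levels is regular.

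We apply this to the middle third of a band $[\alpha j,\alpha'j]$ whose times $t_l$ span $O(j)$. Then $\Theta$ is bounded independently of $j$ and $m$, and we obtain the following.

**Corollary.** *Suppose that the times $t_l$ of the band span $O(j)$, and that $U$ tracks $W$ on each of its levels $l$ from the first of these times until $t_l$. Then, for large $j$, (9) holds for some $j_1$ in the band and some $t\in[t_{j_1-C},t_{j_1+C}]$.*

*Proof of Theorem 4.* Here $U=W$, so tracking is automatic. For (a), translate $x$ to $0$. Lemma 1 implies $t_{j-C}<t$. The Corollary and (8), with $\delta$ small, give the result.

For (b), oddness is preserved, so $u=0$ and $F'(0)$ is multiplication by $1-\tilde K$. By (6), $Y=N_l+C2^{-l}$ satisfies

$$\dot Y\le(1-K)Y+C_0Y^2,\qquad Y(0)=O(2^{-l}).$$

Hence $t_l\ge l\ln2/(1-K)-C$. The slope at the origin satisfies

$$\frac{d}{dt}|W_x(0,t)|\ge(1-K)|W_x(0,t)|-|\tilde K|R/\gamma,$$

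so it is at least $ce^{(1-K)t}$. Cauchy's estimate $N_l\ge2^{-l}|W_x(0,t)|$ now gives $t_l=l\ln2/(1-K)+O(1)$. All large levels are regular for one $\Theta$, and Lemmas 1 and 2 finish the proof. ∎

The instability of a symmetric zero for $K<1$ was noted for spiral cores by Kuramoto & Shima [2003]. Part (b) shows that it produces a cascade and gives its timing.

## V. Direction and speed of the cascade

We now assume (S). The next estimate controls the reverse correlation.

**Lemma 3.** *For $s\le t$,*

$$\mathbb E\big[|a_l(y,t)|^q\,\big|\,\mathcal F_s\big]\le C\big(e^{-\kappa(t-s)}+2^{-pl}\big),\qquad \mathbb E|a_l(y,t)|^q\le C2^{-pl}.$$

*Proof.* Cut $[s,t]$ into unit steps, with endpoints $s_k$. Then $W(x,t)-W(y,t)$ equals

$$\Phi^x_{s,t}W(x,s)-\Phi^x_{s,t}W(y,s)+\sum_k\big[\Phi^x_{s_k,t}W(y,s_k)-\Phi^x_{s_{k+1},t}W(y,s_{k+1})\big].$$

The $k$th bracket compares two test oscillators that differ by $O(|x-y|)$ at time $s_{k+1}$. Since $p\le1$, (S) gives

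$$\mathbb E\big[|W(x,t)-W(y,t)|^p\,\big|\,\mathcal F_s\big]\le Ce^{-\kappa(t-s)}|W(x,s)-W(y,s)|^p+C|x-y|^p .$$

By boundedness and $\int\psi=0$,

$$|a_l(y,t)|^q\le C\,2^l\int|W(x,t)-W(y,t)|^p\,|\psi(2^l(x-y))|\,dx.$$

This proves the first bound. The second follows by taking $s$ to be the initial time, when the pattern is Lipschitz. ∎

From now on we call the time of observation $0$. All estimates are uniform in this time, once it lies sufficiently far after the initial one.

Cut time into blocks of length $\theta$. Let $M(t',t)$ be the product of $\|J(n\theta,(n+1)\theta)\|+\eta$ over the blocks contained in $[t',t]$. Given $\epsilon'>0$ and finitely many exponents $r$, we can take $\theta$ large and then $\eta>0$ small so that

$$\mathbb E\big[M(t',t)^r\,\big|\,\mathcal F_{t'}\big]\le Ce^{(\Lambda(r)+\epsilon')(t-t')}. \tag{10}$$

We always include $r=p$ and take $\epsilon'\le\kappa/2$.

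Next we choose $\delta$ so small that a perturbation $O(\delta)$ of $F_t'(u)$ changes the growth factor over one block by less than $\eta$. In a supremum norm, the inequality $\|\dot Y-F_t'(u)Y\|\le O(\delta)\|Y\|+\phi(t)$ then implies, block by block,

$$\|Y(t)\|\le CM(t',t)\|Y(t')\|+C\int_{t'}^tM(t'',t)\,\phi(t'')\,dt''. \tag{11}$$

In particular, (6) gives

$$N_l(t)\le C2^{-l}\int_s^tM(t',t)\,dt'\qquad(t\le t_l). \tag{12}$$

The true pattern carries the remains of earlier cascades, and need not extend to a disc of useful size. We show that a fresh solution of (4) nevertheless tracks it.

**Lemma 4.** *Fix $A$ and $\alpha_0\in(0,1)$. Put $l_0=\lfloor\alpha_0j\rfloor$, and let $0\le T_0=O(j)$. There are $T=O(j)$ and a bounded number of deterministic starting times in $[-T,-T_0]$ with the following property. For large $j$, with probability at least $1-2^{-Aj}$ given $\mathcal F_{-T}$, one of them yields a solution $U$ and a time $s'\le-T_0$ such that*

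*(i) $s'<t_{l_0}$, and*

*(ii) $U$ tracks $W$ on every level $l\in[l_0,j]$ for $s'\le t\le\min(t_l,0)$.*

*Proof.* For a starting time $s$, put

$$\hat W(x,t)=\Phi^x_{s,t}u(s),\qquad \Delta_s(t)=\int_0^1|W-\hat W|\,dx.$$

By (S), $\mathbb E[\Delta_s(t)|\mathcal F_s]\le Ce^{-\kappa(t-s)}$. Let $A_1=(A+1)/p$. We apply Markov's inequality to this bound and to (10), at the $O(j^2)$ pairs of block endpoints. Within a block both quantities grow by at most a bounded factor. Thus, except with probability $2^{-Aj}/2$,

$$M(t',t)\le2^{A_1j}e^{-\kappa(t-t')/2},\qquad\Delta_s(t)\le2^{A_1j}e^{-\kappa(t-s)/2} \tag{13}$$

throughout $[-T,0]$, for all the starting times. Since $A_1$ does not depend on $T$, we may now choose a length $T_1=C_1j$ with $C_1$ large.

Place $k_0$ consecutive windows of length $T_1$ just before $-T_0$, and use their left ends as the starting times. Call a window *calm* if $M(t',t)\le2^{l_0/2}$ throughout it. By (10), a window fails to be calm with probability at most $Cj^22^{-pl_0/2}$, given its past. For a large fixed $k_0$, some window $[s,s+T_1]$ is therefore calm, except with probability $2^{-Aj}/2$. Put $s'=s+T_1$. Then (12) gives (i).

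For (ii), consider $e=\hat W-U$ on $I_l$, up to time $\min(t_l,0)$. The two mean fields differ by at most

$$C2^{-l}\int_{I_l}|W-U|\,dx\le C\min(4^{-l},\Delta_s)+C4^{-l}\|e\| .$$

As long as $\|e\|\le\delta$, both $\hat W$ and $U$ lie within $2\delta$ of $u$. So (11) applies to $e$, with $e(s)=0$ and $\phi=C\min(4^{-l},\Delta_s)$.

In the calm window this gives $\|e\|\le CT_12^{l_0/2}4^{-l}<\delta$. After it, (13) gives

$$\|e(t)\|\le C(t-s)\,4^{A_1j}e^{-\kappa(t-s)/2}.$$

For $C_1$ large, this bound and $\Delta_s(t)$ are both below $2^{-(A+1)j}$ when $t\ge s'$. Thus $\|e\|$ never reaches $\delta$, and (ii) follows. ∎

*Proof of Theorem 1.* Put

$$X=|a_j(0,0)|^q,\qquad B_l(t)=2^{l-j}\sum_{n=0}^{2^{j-l}-1}|a_l(-n2^{-j},t)|^q .$$

Let $G(\tau)$ and $G'(\tau)$ be the time averages of $\mathbb E[B_{j_1}(-\tau)X]$ and $\mathbb E[XB_{j_1}(\tau)]$. By translation invariance, the numerators of $C_{j_1,j}(\tau)$ and $C_{j,j_1}(\tau)$ are $G-\bar b_{j_1}\bar b_j$ and $G'-\bar b_{j_1}\bar b_j$. Boundedness and Lemma 3 give

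$$G\le C\bar b_j,\qquad G'(\tau)\le C\big(e^{-\kappa\tau}+2^{-pj_1}\big)\bar b_j,\qquad\bar b_{j_1}\le C2^{-pj_1}. \tag{14}$$

It remains to bound $G$ from below. Take $\alpha''\in(\alpha',\alpha_*)$ close to $\alpha_*$, and put $l_1=\lfloor\alpha''j\rfloor$. Apply Lemma 4 with $\alpha_0=\alpha/2$, $T_0=0$ and $A>\zeta+2$.

If $t_{l_1}>0$, Lemma 1 gives $X=o(2^{-\zeta j})$. For the amplitude this uses $q(1-\alpha'')>\zeta$, and for the intensity we take $n$ large. Let $\Omega$ be the event that Lemma 4 succeeds and $t_{l_1}\le0$. Then

$$\mathbb E[X;\Omega]\ge\mathbb EX-o(2^{-\zeta j}).$$

On $\Omega$, all the times $t_l$ of the band lie in $(s',0]\subset[-T,0]$. The Corollary supplies a scale $j_1$ and a time $t$ satisfying (9). The sum $B_{j_1}$ is a Riemann sum for that integral, with error $O(2^{j_1-j})$, and it is uniformly Lipschitz in time. Hence $B_{j_1}\ge c$ on a time interval of fixed length.

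By (8), $-t\ge(l_1-j_1-C)\ln2/\lambda'$. With $\delta$ and $\alpha_*-\alpha''$ small, the interval therefore lies in the range of lags allowed by the theorem. We may assume $\epsilon$ so small that all these lags exceed $cj$.

Sum over $j_1$ and integrate over the allowed lags. On $\Omega$ we have $\sum_{j_1}\int B_{j_1}(-\tau)\,d\tau\ge c$. Multiplying by $X$, averaging and using (P), we find

$$\sum_{j_1}\int G(\tau)\,d\tau\ge c\,\bar b_j .$$

So $G(\tau)\ge c\,\bar b_j/j^2$ for some allowed pair $(j_1,\tau)$. Together with (14) and $\overline{b_l^2}\le C\bar b_l$, this proves (3). ∎

For independent scalar multipliers, the first passage time of a perpetuity over a high level is known to be governed by $\Lambda'(\beta)$ [Buraczewski *et al.*, 2016]. The following proof transfers that mechanism to the wavelet correlations of Eq. (1).

*Proof of Theorem 2.* We write $\lesssim$ and $\gtrsim$ for inequalities up to a power of $j$. An event is *negligible* if it contributes at most $2^{-(\beta+c)j}$ to $\mathbb EX$, with $c$ independent of $\epsilon_0$. At the end we take $\epsilon_0$ much smaller than these constants $c$.

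Use Lemma 4 with $A>q+2$ and $\alpha_0<\min(\alpha/2,1-\beta/q)$. Its failure is negligible, and its starting times can be treated separately. We may assume that $\epsilon$ is small. The other parameters are chosen in this order:

1. $\epsilon_1\ll\epsilon$;
2. the exponents $r_\pm$ of Step 3;
3. a small $\epsilon_2$, which defines $l_1=\lfloor(1-\epsilon_2)j\rfloor$;
4. an exponent $r<\beta$ close to $\beta$;
5. $\theta$, $\eta$ and $\delta$.

*Step 1: level $l_1$ is reached.* By (12), $t_l\le0$ requires $M(t',t_l)\gtrsim2^l$ for some $t'$. Since $\Lambda(r)<0$, (10) bounds the probability of this by $\lesssim2^{-rl}$. If $l$ is the last level with $t_l\le0$, Lemma 1 gives $X\le C2^{q(l-j)}$. Summing over $l$, the event $t_{l_1}>0$ contributes

$$\lesssim2^{-q(j-l_0)}+2^{-rl_1-q(j-l_1)} .$$

This is negligible because $q>\beta$. The same sum, continued to $l=j$, gives

$$\mathbb E[X|\mathcal F_{-T}]\lesssim2^{-rj}. \tag{15}$$

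This also proves the upper bound on $\bar b_j$ stated in Sec. III.

*Step 2: it is reached recently.* Condition on $\mathcal F_{-\sqrt{\epsilon_2}j}$ and use Lemma 3. The event $t_{l_1}\le-\sqrt{\epsilon_2}\,j$ contributes

$$\lesssim2^{-rl_1}\big(e^{-\kappa\sqrt{\epsilon_2}\,j}+2^{-pj}\big),$$

which is negligible for small $\epsilon_2$.

*Step 3: the pace is $v$.* Let $\alpha j/2\le l<l_1$, and put $n=l_1-l$. By (5) and (11), either $M(t_l,t_{l_1})\ge c2^n$, or $M(t',t_{l_1})\gtrsim2^{l_1}$ for some $t'\ge t_l$.

These products involve only blocks later than those used in Step 1 for level $l$. After a union over the polynomially many ranges of blocks, the conditional bounds therefore multiply. The second alternative has probability $\lesssim2^{-r(l+l_1)}$, and is negligible.

For the first alternative, take $r_\pm=\beta\pm\omega$ and $\epsilon'\le\omega^2$. For a range of blocks of duration $\tau''$, (10) gives

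$$\mathbb P\big(M\ge c2^n\,\big|\,\text{past}\big)\le C\,2^{-r_\pm n}\,e^{(\pm\omega v+o(\omega))\tau''}.$$

Use $r_+$ when $\tau''\le n\ln2/v-\epsilon_1j$, and $r_-$ when $\tau''\ge n\ln2/v+\epsilon_1j$. In both cases the bound is largest at the endpoint, where it equals $C2^{-\beta n}e^{-\omega v\epsilon_1j+o(\omega)j}$. For small $\omega$ this is at most $C2^{-\beta n-c_*j}$, with $c_*$ depending only on $\Lambda$ and $\epsilon_1$. Multiplied by $2^{-rl}$, it is negligible once $\epsilon_2$ and $\beta-r$ are small.

Outside negligible events, we have therefore shown that

$$\Big|t_l+(j-l)\frac{\ln2}{v}\Big|\le\frac{\epsilon j}4\qquad(\alpha j/2\le l\le l_1). \tag{16}$$

The proof of Theorem 1 now applies with the lags restricted to $|\tau-\tau_*|\le\epsilon j/2$. This gives (3).

*Step 4: longer lags.* Let $T$ be the value obtained with $T_0=0$. For $\tau'\ge T$, Lemma 3 and (15) give $G(\tau')\lesssim2^{-pj_1-rj}$.

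For $\tau_*+\epsilon j\le\tau'\le T$, repeat Steps 1–3 with $T_0=T$. Put $\epsilon_3=\min(\alpha/3,\,v\epsilon/(2\ln2))$ and $l=j_1-\lfloor\epsilon_3j\rfloor$. By (16), $t_l>-\tau'$ outside negligible events. Lemma 1 then gives $B_{j_1}(-\tau')\le C2^{-q\epsilon_3j}$.

In both cases $G(\tau')\le2^{-cj}\bar b_j$. Together with (14), this proves the last assertion. ∎

## VI. Forcings that satisfy the hypotheses

*Proof of Theorem 3.* We may take $R=O(f_*^{1/3})$, uniformly in $K\in(0,1)$.

*Condition (S).* Suppose that the increase of $\ln|w-w'|$ over each slot is at most a bounded variable $Y$, whose mean given the earlier slots is at most $-c$. Then $\mathbb E[e^{pY}|\text{past}]\le1-pc+Cp^2<1$ for small $p$. Iteration gives (S), with the incomplete slots absorbed in the constant.

In case (a), (2) allows $Y=\lambda-d$. In case (b), we average (2) along the segment from $w$ to $w'$. The mean of $|\cdot|^2$ on this segment is at least $|w|^2/4$, so we may take

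$$Y=1-K-\tfrac14\Big(2-\sqrt{1+c_2^2}\Big)\int_{\rm slot}|w|^2\,dt .$$

At the start of a quiet slot, $\dot w$ is $\sigma e^{i\varphi}$ plus a vector determined by the past. Thus $|\dot w|\ge\sigma$ with probability at least $1/2$. Within the slot, $\ddot w$ is bounded independently of $K$, $\nu$ and $n_0$. Hence $\int|w|^2dt$ has conditional mean at least $c(\sigma)>0$, and $Y$ has uniformly negative conditional mean when $1-K$ is small.

*Condition (P).* Choose $R_0$ so that both eigenvalues (2) exceed $(1-K)/2$ for $|w|\le R_0$ and $d=0$. For a small distance $\ell$, put $y=W(\ell,t)-u(t)$.

Consider a run of consecutive bursts in which, at the start of every step of length $1/n_0$,

$$\Big|f(0)+\frac{f_*}4\frac{u}{|u|}\Big|\le\frac{f_*}{100},\qquad\Big|f_x(0)-\frac{f_*}4\frac{y}{|y|}\Big|\le\frac{f_*}{100}.$$

If $u$ or $y$ vanishes, any unit vector is used. Each step has conditional probability bounded below. For large $f_*$, these forces dominate $R$ and the mean-field terms $|\tilde K|R$ and $|\tilde K|R/\gamma$.

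In one step $u$ moves by $O(1/n_0)$. For large $n_0$, it follows that $d|u|/dt\le-1$ throughout any step that starts with $|u|\ge R_0/20$. After a bounded time, $|u|\le R_0/10$ for the rest of the run.

As long as also $|W(\ell,t)|\le R_0$, the difference $y$ obeys a linear equation. Its propagator over a step is $I+O(1/n_0)$, and expands by at least $e^{(1-K)/2n_0}$. Its source term is $\ell\,[f_x(0)+O(R)+O(f_*\ell)]$. After the step, $y$ is therefore a sum of two vectors at an acute angle, of lengths at least $e^{(1-K)/2n_0}|y|$ and $c\ell$.

So $|W(\ell,t)|$ exceeds $R_0$ within a time $C\ln(1/\ell)$. Then $|V(\ell,t)-V(0,t)|\ge c$ for a fixed length of time. Such a run has probability at least $\ell^{C}$, and can begin in any slot. Hence the lower time average of $\mathbb E|V(x+\ell)-V(x)|^q$ is at least $c\,\ell^{\zeta_0}$, with $\zeta_0$ independent of $q$.

The wavelet expansion, the decay of $\psi$ and $\psi'$, and Minkowski's inequality bound the $q$th root of this average by

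$$C\sum_{l\ge0}\min(1,2^l\ell)\,\bar b_l^{\,1/q}.$$

Lemma 3 justifies taking the time limit inside the sum. Suppose that $q>\zeta>\zeta_0$ and $\bar b_l\le2^{-\zeta l}$ for all large $l$. Then the average is $O(\ell^\zeta)$, a contradiction. So (P) holds for infinitely many $j$.

Finally, the coefficients are bounded, so lowering $q$ reduces $\bar b_j$ by at most a constant factor. After increasing $\zeta$ by one, this covers every $q\ge1$ for the intensity. ∎

## VII. Discussion

The asymmetry of the correlation matrix has two separate causes. A fine structure needs a coarse precursor, because a holomorphic pattern sharpens at a finite rate and shows itself to the wavelets on the way. This makes the forward correlation large. Entrainment then erases the memory of the event, which makes the reverse correlation small. Neither step uses a conserved flux.

The results also bear on the time scale that Nakao *et al.* asked about. Under the hypothesis of Theorem 2, the coupling strength enters through $\Lambda$. The zero of this function fixes the spectrum, and its slope there fixes the speed. For $|c_2|\le\sqrt3$, the delay per octave is at least $\ln2/(1-K)$, and the odd noiseless solutions attain it. At $K=0.9$ those solutions take about $6.9$ time units per octave, for any $c_1$ and $c_2$. We do not claim that they govern the chaotic state.

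Several limits should be stated.

- Theorems 1 and 2 need randomness. For the noiseless equation we have proved the ordering of the scales, but not the asymmetry of the stationary matrix.
- At the original parameter values, (S) is verified for rare damping, which itself supplies the loss of memory. For weak additive noise at those values it remains a hypothesis.
- The near equality of the spectral exponent with $\beta$, assumed in Theorem 2, is not proved here.
- We treat powers of the wavelet coefficients, and not their logarithms.
- The theorems are asymptotic, and give one precursor scale in each band of proportional width.

The most interesting next step would be to replace (S) by a mixing property of the deterministic mean field. The estimates of Sec. IV would carry over unchanged.
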